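\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hopt}{H_N^{\mathrm{opt}}}
\newcommand{\SO}{\mathrm{SO}(2)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp range of universality for products]{Universality for products of random matrices: the sharp range of the Ginibre approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

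\begin{abstract}
Liu and Wang showed that products of $N\times N$ Ginibre or truncated unitary matrices have Ginibre statistics on windows of bounded microscopic size. We determine how large the window can be if the approximation is to hold in total variation. With their linear rescaling, the Hellinger distance on a window of radius $R$ has exact order $\min(1,R^3/\sqrt N)$ at the edges and at generic bulk points, and we find the transition profile in the bulk. If arbitrary measurable changes of variables are allowed, the critical radius is $N^{1/4}$ at the edges, and $N^{1/3}$ at bulk points where a certain curvature is nonzero. For products of $m$ square Ginibre matrices this curvature vanishes. In that case the $m$-th roots of all but $o(N)$ eigenvalues are close in total variation to a Ginibre process, for every $m=o(N/\log N)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

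\subsection{Introduction}
The eigenvalues of a product $X^{(m)}=X_m\cdots X_1$ of independent $N\times N$ complex random matrices form a determinantal point process when each factor is of one of the following two kinds \cite{ARRS,AB,ABKN,IK,KK}. Throughout, $a_k>-1$.

\textbf{(i) Ginibre factors.} The density of $X_k$ is proportional to
\[
\det(X_k^*X_k)^{a_k}e^{-N\tr X_k^*X_k}.
\]

\textbf{(ii) Truncated unitary factors.} The density of $X_k$ is proportional to
\[
\det(X_k^*X_k)^{a_k}\det(I-X_k^*X_k)^{L_k-N}1_{\{X_k^*X_k<I\}}.
\]
For $0<L_k<N$ the factor is understood as a truncation of a Haar unitary matrix, as in \cite{ABKN,IK}. Factors of both kinds may occur in the same product.

Local limits were first computed by Akemann and Burda \cite{AB} for square Ginibre factors, and by Akemann, Burda, Kieburg and Nagao \cite{ABKN} for equal truncations. Liu and Wang \cite{LW1} treated fixed $m$, with parameters that are constant or proportional to $N$. They proved that the rescaled correlation functions converge, uniformly on compact sets, to the bulk and edge limits of a single Ginibre matrix. They later let $m$ grow \cite{LW2}, and showed that the Ginibre limits persist for $m=o(N)$ and change when $m$ is of order $N$. Kopel, O'Rourke and Vu \cite{KOV} extended the local limits to non-Gaussian entries under moment matching. More recent work gives the scaling limits for symplectic factors \cite{AAL} and exact convergence rates for extreme eigenvalues \cite{MM}.

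The local limit theorems just mentioned describe a bounded number of eigenvalues. We ask how many eigenvalues can be replaced by the limiting process at once, so that no statistic detects the difference. For Hermitian and unitary ensembles, Wasserstein bounds for local point processes are known \cite{CT,Meckes}. We know of no earlier answer for products of non-Hermitian matrices, and we give one with matching upper and lower bounds.

Several ingredients come from earlier work. Hellinger distances between determinantal processes were estimated by Baraud \cite{Bar}. The comparison ensemble in Section \ref{sec:fixed} is a version of Dubach's Power-Ginibre ensemble \cite{Dub}. Our lower bounds use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. The idea that curvature forces a minimal amount of strain comes from non-Euclidean elasticity; see Maor and Shachar \cite{MS}.

\subsection{Main results}
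For $s>-\min a_k$ let $p_s$ be the density of $\sum_k\log B_k$, where the $B_k$ are independent, $NB_k\sim\mathrm{Gamma}(s+a_k)$ for a Ginibre factor, and $B_k\sim\mathrm{Beta}(s+a_k,L_k)$ for a truncated one. In the coordinates $z=e^{x/2+i\theta}$, the eigenvalues of $X^{(m)}$ have correlation kernel
\begin{equation}\label{kernel}
\frac1{2\pi}\sum_{s=1}^N\sqrt{p_s(x)p_s(x')}\,e^{is(\theta-\theta')}
\end{equation}
with respect to $dx\,d\theta$ \cite{ARRS,IK,KK}. This is the only property of the matrices that we use. We call the $s$-th term \emph{level $s$}.

The limiting processes $\G_b$ and $\G_e$ on $\C$ have kernels
\[
K_b(v,w)=\frac1\pi e^{v\bar w-|v|^2/2-|w|^2/2},\qquad
K_e(v,w)=\frac12K_b(v,w)\erfc\Big(\frac{v+\bar w}{\sqrt2}\Big).
\]
The Hellinger distance between two laws is given by $H^2=1-\int\sqrt{dP\,dQ}$. Since
\[
H^2\le d_{\mathrm{TV}}\le H\sqrt{2-H^2},
\]
it tends to $0$, or to $1$, exactly when the total variation distance does. For point processes $\xi,\xi'$ we write $H_D(\xi,\xi')$ for the distance between the laws of $\xi\cap D$ and $\xi'\cap D$. Let $\D_R=\{|v|<R\}$.

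Our first result turns the bulk limit of \cite[Theorem 1.1]{LW1} into a macroscopic statement, uniformly in $m$. Fixed parameters correspond to $a=0$.

\begin{thm}\label{thm:flat}
For every $A\ge1$ there is $C=C(A)$ with the following property. Let $N,m\ge2$, let all factors be Ginibre, and suppose that $|a_k-a|\le A$ for all $k$ and some $a\in[0,AN]$. Let $\xi$ be the image of the eigenvalues under $z\mapsto w=\sqrt{mN}\,z^{1/m}$, with the principal root. Put
\[
S=\{ma<|w|^2<m(N+a),\ |\arg w|<\pi/m\},\quad S_\ell=\{w\in S:\dist(w,\partial S)\ge\ell\}.
\]
Then for $\ell\ge C\sqrt{\log N}$ and every nonempty Borel set $D\subset S_\ell$,
\[
H_D(\xi,\G_b)\le\frac{Cm^2}{\dist(0,D)^2}\le\frac{\pi^2C}{\ell^2}.
\]
\end{thm}

The area of $S$ is $\pi N$, and that of $S\setminus S_\ell$ is $O(\ell\sqrt{mN})$. So if $m=o(N/\log N)$, there is a coupling in which, with probability tending to one, $\xi$ and $\G_b$ coincide on a deterministic set containing all but $o(N)$ of the points of $\xi$. For fixed $m$ and $\dist(0,D)\asymp\sqrt N$, the error is $O(1/N)$.

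In the next two theorems $m$ is fixed, and
\[
a_k=\delta_kN+O(1),\qquad L_k=\tau_kN+O(1),\qquad\delta_k\ge0,\quad\tau_k>0.
\]
Define
\[
h(t)=\sum_{k=1}^m\log(t+\delta_k)-\sum_{k\ \mathrm{truncated}}\log(t+\delta_k+\tau_k),\qquad g(t)=\frac1{h'(t)}.
\]
Since $h'>0>h''$, both $g$ and $g'$ are positive. Fix $u$ with $|u|^2=e^{h(t_0)}$. It lies in the \emph{bulk} if $0<t_0<1$, on the \emph{outer edge} if $t_0=1$, and on the \emph{inner edge} if $t_0=0$ and all $\delta_k>0$. Let $\varsigma=-1$ on the inner edge and $\varsigma=1$ otherwise. Let $\xi_N$ be the set of eigenvalues in the variable $v$ defined by
\begin{equation}\label{scaling}
z=u(1+\varsigma\eps_0v),\qquad\eps_0=(Ng(t_0))^{-1/2}.
\end{equation}
Up to a rotation, this is the rescaling of \cite{LW1}. Write $\G=\G_b$ in the bulk and $\G=\G_e$ at an edge, and set
\[
H_N(R)=H_{\D_R}(\xi_N,\G),\qquad\Hopt(R)=\inf_\Phi H_{\D_R}(\xi_N,\Phi^{-1}\G).
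\]
The infimum is over all injective Borel maps $\Phi:\D_R\to\C$. Both quantities are nondecreasing in $R$. Constants may depend on the model and on $u$.

\begin{thm}\label{thm:linear}
We have $H_N(R)\le CR^3/\sqrt N$ for $R\ge1$. If $u$ is on an edge, or in the bulk with $g'(t_0)\ne1$, then for $R\ge R_0$ and $N\ge N_0$,
\[
H_N(R)\asymp\min\big(1,R^3/\sqrt N\big),
\]
and $H_N(R)\to1$ whenever $R/N^{1/6}\to\infty$. At every bulk point and for every $\gamma>0$,
\begin{equation}\label{profile}
\lim_{N\to\infty}H_N(\gamma N^{1/6})^2=1-\exp\Big(-\frac{(g'(t_0)-1)^2\gamma^6}{48\,g(t_0)}\Big).
\end{equation}
\end{thm}

Nonlinear changes of variables do better, and the last theorem says by how much.

\begin{thm}\label{thm:opt}
The following hold.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item \textbf{Bulk.} If $g''(t_0)\ne0$, then for $R\ge R_0$ and $N\ge N_0$,
\[
\Hopt(R)\asymp\min(1,R^3/N).
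\]
More generally, suppose that $g$ is not affine, and let $q\ge2$ be least with $g^{(q)}(t_0)\neq0$. Then $\Hopt(R)\to0$ if and only if $R=o(N^{q/(2q+2)})$, and $\Hopt(R)\to1$ if $R/N^{q/(2q+2)}\to\infty$.
\item \textbf{Inner and outer edges.} We have $\Hopt(R)\le CR^2/\sqrt N$ for $R\ge1$, and $\Hopt(R)\to1$ if $R/N^{1/4}\to\infty$.
\end{enumerate}
\end{thm}

Thus, generically, the linear rescaling describes $o(N^{1/3})$ eigenvalues. The best change of variables describes $o(N^{2/3})$ in the bulk and $o(N^{1/2})$ at an edge. At the edges we determine the critical radius, but we do not prove that $R^2/\sqrt N$ is the exact order of $\Hopt$ below it.

\begin{rem}
The limiting eigenvalue density is $g(t)/(\pi|z|^2)$ at $|z|^2=e^{h(t)}$, and its gradient vanishes exactly where $g'=1$. The associated conformal metric $dt^2/(4g)+g\,d\theta^2$ has Gaussian curvature $-2g''$, and the edges have geodesic curvature of modulus $g'/\sqrt g>0$. As $g$ is rational, $g''$ either vanishes identically or has finitely many zeros.

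For $m\ge2$ Ginibre factors, put $b_k=1/(t+\delta_k)$. Then
\[
g'=\frac{\sum b_k^2}{(\sum b_k)^2}<1,\qquad g''=-2\,\frac{\sum b_k\sum b_k^3-(\sum b_k^2)^2}{(\sum b_k)^3}.
\]
So either all $\delta_k$ are equal and Theorem \ref{thm:flat} applies, or the critical radius is $N^{1/3}$ at every bulk point. For identical truncated factors, $g''=2/(m\tau_1)\ne0$.
\end{rem}

Section \ref{sec:dpp} contains general estimates for determinantal processes. Theorems \ref{thm:flat}, \ref{thm:linear} and \ref{thm:opt} are proved in Sections \ref{sec:fixed}, \ref{sec:varying} and \ref{sec:rigid}, respectively.

\section{Distances between determinantal processes}\label{sec:dpp}
For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms. We identify a Hermitian kernel with its process, which is unchanged if the kernel is multiplied by $e^{ib(v)-ib(w)}$. Recall that $H$ is a metric and does not increase under measurable maps.

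\subsection{Upper bounds}
Part (i) of the next lemma is essentially in \cite{Bar}.

\begin{lem}\label{lem:upper}
The following hold.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Let $J_0,J_1:\C^n\to L^2$ be isometries and $H=H(J_0J_0^*,J_1J_1^*)$. Then
\[
1-H^2\ge|\det J_0^*J_1|\ge1-\tfrac12\|J_0-J_1\|_2^2.
\]
\item If $0\le A,B\le1$ are of trace class, then $H(A,B)^2\le\|A-B\|_1$.
\item If $P$ is a projection of finite rank and $W$ is unitary with $W-1$ of finite rank, then $H_D(WPW^*,P)\le2\|1_D(W-1)\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The two joint densities are squared moduli of normalized Slater determinants, whose inner product is $\det J_0^*J_1$. If $c_j\le1$ are the singular values of $J_0^*J_1$, then
\[
\prod c_j\ge1-\sum(1-c_j)\ge1-(n-\Re\tr J_0^*J_1)=1-\tfrac12\|J_0-J_1\|_2^2.
\]

(ii) Discarding eigenvalues of a kernel changes the law in total variation by at most their sum, by the representation as a mixture of projection processes \cite[Theorem 7]{HKPV}. So we may assume that the ranges of $A$ and $B$ lie in a space of finite dimension $n$. On that space, $J_A=(\sqrt A,\sqrt{1-A})$ is an isometry into $L^2\oplus\C^n$. Regard $\C^n$ as the functions on $n$ extra points. The process $J_AJ_A^*$ then restricts to $A$. Now apply (i) and the Powers--St\o rmer inequality $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ \cite{PS}, to $A,B$ and to $1-A,1-B$.

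(iii) Write $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $L^2(D)\oplus L^2(D^c)$. Since $d-1$ has finite rank, $d=U|d|$ with $U$ unitary. The unitary $W'=\operatorname{diag}(1,U^*)W$ satisfies $1_DW'=1_DW$, so it gives the same process on $D$. Moreover,
\[
\|c\|_2^2=\tr(1-a^*a)=\tr(1-aa^*)=\|b\|_2^2,\qquad\|1-|d|\|_2^2\le\tr(1-d^*d)=\|b\|_2^2.
\]
Hence $\|W'-1\|_2^2\le3\|1_D(W-1)\|_2^2$, and (i) applies.
\end{proof}

We record two facts about the limiting kernels, writing $v=v_1+iv_2$. First, a Gaussian integration gives
\begin{equation}\label{landau}
K(v,w)=\frac{e^{i(w_1w_2-v_1v_2)}}{\pi\sqrt{2\pi}}\int e^{-(v_1-\lambda/2)^2-(w_1-\lambda/2)^2+i\lambda(v_2-w_2)}\,d\lambda,
\end{equation}
where the integral is over $\R$ for $K_b$ and over $\lambda<0$ for $K_e$. In particular both are projections, and $K_e\le K_b$. Second, $e^{\zeta^2}\erfc\zeta$ has no zeros in $\Re\zeta\ge0$ and is asymptotic there to $1/(\sqrt\pi\zeta)$. Since $\erfc\zeta+\erfc(-\zeta)=2$, it follows that
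\begin{equation}\label{edgebound}
\frac{e^{-v_1^2-w_1^2}}{1+|v+\bar w|}\asymp
\begin{cases}|K_e(v,w)|,&v_1+w_1\ge0,\\|K_e(v,w)-K_b(v,w)|,&v_1+w_1\le0.\end{cases}
\end{equation}

\begin{lem}\label{lem:diffeo}
Let $\Psi=\mathrm{id}+X$, where $X\in C_c^\infty(\C,\C)$ and $\|DX\|_\infty\le1/2$. For $\G\in\{\G_b,\G_e\}$ and bounded $D$,
\[
H_D(\Psi^{-1}\G,\G)^2\le C\int(|X|^2+|DX|^2).
\]
\end{lem}

\begin{proof}
Let $j=\det D\Psi$ and $Uf(v)=\sqrt{j(v)}\,e^{-i\Im(X(v)\bar v)}f(\Psi v)$. Then $U$ is unitary, and if $\G$ has kernel $P$, then $\Psi^{-1}\G$ has kernel $UPU^*$. We compute
\begin{equation}\label{UK}
(UK_b)(v,w)=\sqrt{j(v)}\,e^{X(v)(\bar w-\bar v)-|X(v)|^2/2}K_b(v,w),
\end{equation}
and the reproducing property gives
\[
\|(U-1)K_b\|_2^2=\frac1\pi\int\big(j+1-2\sqrt j\,e^{-|X|^2/2}\big)\le C\int(|X|^2+|DX|^2).
\]
Take projections $P_n\uparrow P$ of finite rank. As $P_n\le K_b$, Lemma \ref{lem:upper}(i) gives the claimed bound for $H(UP_nU^*,P_n)^2$. On $D$ both kernels converge in trace norm, so part (ii) lets us pass to the limit.
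\end{proof}

\subsection{Lower bounds}
For $H<1$ put $\widehat H=\sqrt2H/(1-H^2)$. The following inequality is known; see \cite{Nish}.

\begin{lem}\label{lem:stat}
If a statistic $F$ has standard deviations $\sigma_0,\sigma_1$ under two laws at distance $H<1$, then $|\E_1F-\E_0F|\le(\sigma_0+\sigma_1)\widehat H$.
\end{lem}

\begin{proof}
Let $\phi_0,\phi_1$ be the square roots of the densities, and $a=\langle\phi_0,\phi_1\rangle=1-H^2$. Then
\[
a(\E_1F-\E_0F)=\langle(F-\E_0F)\phi_0,\phi_1-a\phi_0\rangle-\langle(F-\E_1F)\phi_1,\phi_0-a\phi_1\rangle.
\]
The right side is at most $(\sigma_0+\sigma_1)\sqrt{1-a^2}$ in modulus.
\end{proof}

For a Hermitian determinantal process with intensity measure $\mu$, define the normalized kernel $k(v,w)=K(v,w)/\sqrt{K(v,v)K(w,w)}$. The correlation measures are $\rho_n=\det(k)\,\mu^{\otimes n}$. We have $|k|\le1$ and $\int|k(v,\cdot)|^2d\mu\le1$, with equality for a projection.

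\begin{lem}\label{lem:pair}
Consider two such processes on $D\subset\C$, at distance $H<1$, with finite intensities $\mu_0,\mu_1$ and normalized kernels $k_0,k_1$. Suppose that $\mu_0$ has Lebesgue density at most $C_0$. Let $\varrho$ be the density of the part of $\mu_1$ that is absolutely continuous with respect to $\mu_0$. Then
\[
\int\min\big(1,(\varrho-1)^2\big)d\mu_0+\iint_{|v-v'|\le T}\big(|k_0|^2-|k_1|^2\big)^2d\mu_0\,d\mu_0\le C(C_0,T)\widehat H^2.
\]
\end{lem}

\begin{proof}
Let $f=d(\mu_1-\mu_0)/d(\mu_1+\mu_0)$ and $E=\int f^2d(\mu_0+\mu_1)$. The two means of the linear statistic of $f$ differ by $E$, and its variances are at most $\int f^2d\mu_i$. Lemma \ref{lem:stat} gives $E\le2\widehat H^2$. Put $G=\{|f|\le1/3\}$. Then $\mu_0(G^c)\le9E$. On $G$ we have $\mu_1=\varrho\mu_0$, with $\varrho\le2$ and $|\varrho-1|\le3|f|$. This bounds the first term.

Next let
\[
b(v,v')=\varrho(v)\varrho(v')(1-|k_1(v,v')|^2)-(1-|k_0(v,v')|^2)
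\]
if $v,v'\in G$ and $|v-v'|\le T$, and $b=0$ otherwise. Let $F$ be the sum of $b$ over ordered pairs of distinct points. Its two means differ by $\|b\|^2$, the squared norm in $L^2(\mu_0^{\otimes2})$. Under either law,
\[
\operatorname{Var}F=2\int b^2d\rho_2+4\int b(v,v')b(v,v'')\,d\rho_3+\int b\otimes b\,d(\rho_4-\rho_2\otimes\rho_2).
\]
The function $\bar b(v)=\int|b(v,\cdot)|d\mu_0$ satisfies $\|\bar b\|\le C\|b\|$ by Cauchy--Schwarz. So the first two terms are at most $C\|b\|^2$. In the third, every permutation that survives the subtraction contains two factors $k_i$ joining the two pairs. Hence this term is at most $C\iint\bar b(v)\bar b(w)|k_i(v,w)|^2d\mu_id\mu_i\le C\|b\|^2$, by Schur's test. Lemma \ref{lem:stat} gives $\|b\|\le C\widehat H$. Finally, $\big||k_0|^2-|k_1|^2\big|\le|b|+|\varrho(v)\varrho(v')-1|$ for $v,v'\in G$ with $|v-v'|\le T$, and the remaining pairs contribute $O(E)$.
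\end{proof}

\section{Products of Ginibre matrices with nearly equal parameters}\label{sec:fixed}
In this section constants depend only on $A$.

\subsection{Two lemmas}
\begin{lem}\label{lem:gamma}
Let $\sigma\ge\sigma_0(A)$. Suppose that $b,b'\in\R^m$ have equal sums, and that all their coordinates lie within $A+1$ of $\sigma$. Then the products of independent Gamma variables with shapes $b_k$ and with shapes $b_k'$ are at Hellinger distance at most $Cm\sigma^{-3/2}$.
\end{lem}

\begin{proof}
If $b_j>b_j'$ and $b_k<b_k'$, decrease $b_j$ and increase $b_k$ by the same amount until one of them reaches its target. Fewer than $m$ such moves lead from $b$ to $b'$. It therefore suffices to treat two variables $G_1,G_2$.

The density of $Z=2\sqrt{G_1G_2}$ is proportional to $Z^{b_1+b_2-1}\mathrm K_\nu(Z)$, where $\nu=b_1-b_2$ and $\mathrm K_\nu$ is the modified Bessel function. Since $Z/2$ lies between $G_1$ and $G_2$, under both laws $\mathbb P(Z<\sigma)\le Ce^{-c\sigma}$ and $\E(Z-2\sigma)^2\le C\sigma$. For bounded $\nu$,
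\[
\mathrm K_\nu(Z)=\sqrt{\pi/(2Z)}\,e^{-Z}\Big(1+\frac{4\nu^2-1}{8Z}+O(Z^{-2})\Big).
\]
So on $\{Z\ge\sigma\}$ the ratio of the square roots $\phi',\phi$ of the two densities is
\[
c_1\big(1+O(\sigma^{-2}(1+|Z-2\sigma|))\big),
\]
and this ratio is comparable to the constant $c_1$. Normalization forces $c_1\asymp1$. Thus $\|\phi'-c_1\phi\|\le C\sigma^{-3/2}$. As $\phi,\phi'$ are unit vectors, the same bound holds for $|c_1-1|$.
\end{proof}

The roots-of-unity identity in the next proof is used for integer exponents in \cite{Dub}.

\begin{lem}\label{lem:images}
Let $n$ run over the nonnegative elements of a coset of $m\mathbb Z$ in $\R$, and put
\[
K'(w,w')=\frac m\pi e^{-(|w|^2+|w'|^2)/2}\sum_n\frac{(w\bar w')^n}{\Gamma(n+1)}.
\]
If $\ell\ge2$ and $D\subset S_\ell$, then $\|1_D(K'-K_b)1_D\|_1\le CmN^2e^{-c\ell^2}$.
\end{lem}

\begin{proof}
Write $n=j+\gamma$, with $0\le\gamma<1$ and $j\equiv j_0\pmod m$, and let $E(\zeta)=\sum_{j\ge0}\zeta^j/\Gamma(j+\gamma+1)$. With the principal power,
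\[
\zeta^\gamma E(\zeta)=e^\zeta+O(1+|\zeta|).
\]
This is clear for $\gamma=0$. Otherwise $E(\zeta)=\Gamma(\gamma)^{-1}\int_0^1e^{\zeta(1-y)}y^{\gamma-1}dy$, which has modulus at most $2$ for $\Re\zeta\le0$. For $\Re\zeta>0$, the difference $e^\zeta-\zeta^\gamma E(\zeta)=\Gamma(\gamma)^{-1}\int_0^\infty e^{-y}(\zeta+y)^{\gamma-1}dy$ has modulus at most $1$.

For $w,w'\in S_{\ell-1}$ the number $\zeta=w\bar w'$ has $|\arg\zeta|<2\pi/m\le\pi$, and
\[
m\sum_n\frac{\zeta^n}{\Gamma(n+1)}=\zeta^\gamma\sum_{\omega^m=1}\omega^{-j_0}E(\omega\zeta).
\]
We have $|w|,|w'|\ge\ell-1$, and $|\omega w-w'|\ge\ell-1$ for $\omega\ne1$. Hence $|K'-K_b|\le Cme^{-c\ell^2}$ on $S_{\ell-1}^2$, and the operator norm on $L^2(S_{\ell-1})$ is at most $CmNe^{-c\ell^2}$.

Let $B:L^2(S_{\ell-1})\to L^2(D)$ have kernel $(1-e^{-1})^{-1}K_b(w,w')1_{\{|w-w'|<1\}}$. By the mean value property, $B$ reproduces every holomorphic function multiplied by $e^{-|w|^2/2}$. So $1_D(K'-K_b)1_D=B(K'-K_b)B^*$. Since $\|B\|_2^2\le CN$, the lemma follows.
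\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
Put $r=\dist(0,D)$. A disc of radius $\ell$ about any point of $D$ fits in the sector, so $r\ge\ell$ and $r\ge\ell m/\pi$. This gives the second inequality of the theorem. As $r^2\le m(A+1)N$, it also gives $m\le N$.

Let $\bar a$ be the mean of the $a_k$, and put $a_k'=\bar a+(k-\frac{m+1}2)/m$. Then $\sum a_k'=\sum a_k$. For the parameters $a'$, Gauss's multiplication formula shows that at level $s$ the variable $|w|^2=mNe^{x/m}$ is Gamma distributed, with shape
\[
\nu_s=m(s+a_1')=m(s+a)+O(m).
\]
Up to a common phase, these levels are the terms $n=\nu_s-1$ of the kernel $K'$ in Lemma \ref{lem:images}.

Keep only the levels $1\le s\le N$ with $s+a\ge r^2/(2m)$, both in \eqref{kernel} and in $K'$. Note that $r^2/(2m)\ge\ell^2/\pi^2$ is large. By Lemmas \ref{lem:upper}(i) and \ref{lem:gamma}, the squared distance between the two resulting processes is at most
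\[
Cm^2\sum_{s+a\ge r^2/(2m)}(s+a)^{-3}\le Cm^4/r^4.
\]

It remains to bound the trace on $D$ of the omitted levels. For $G\sim\mathrm{Gamma}(\nu)$, Chernoff's inequality gives $\mathbb P(|\sqrt G-\sqrt\nu|\ge y)\le2e^{-y^2}$. Since $m\le\pi|w|/\ell$ on $D$, every omitted level of $K'$ satisfies $|\sqrt{\nu_s}-|w||\ge\ell/5$ for all $w\in D$. For $s>CN$ this gap is even at least $\sqrt{\nu_s}/2$. At an omitted level of \eqref{kernel}, the arithmetic--geometric mean inequality bounds $|w|^2$ by a Gamma variable of shape $m(s+\bar a)\le0.6r^2$. So in both kernels the omitted trace is at most $CNe^{-c\ell^2}$.

By Lemmas \ref{lem:upper}(ii) and \ref{lem:images},
\[
H_D(\xi,\G_b)\le Cm^2/r^2+CN^{3/2}e^{-c\ell^2}.
\]
The first term is at least $c/N$, so it absorbs the second when $\ell\ge C\sqrt{\log N}$. \qed

\section{Ginibre and truncated unitary factors with varying parameters}\label{sec:varying}
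By rotation invariance we take $u>0$. In this section $N$ is large and $1\le R\le N^{1/2-c_*}$, for an arbitrary fixed $c_*>0$.

\subsection{Equal-area coordinates}
Let
\[
\Lambda(s)=\sum_{k=1}^m\log\Gamma(s+a_k)-\sum_{k\ \mathrm{Ginibre}}s\log N-\sum_{k\ \mathrm{truncated}}\log\Gamma(s+a_k+L_k),
\]
and $V=\Lambda''$. Then
\begin{equation}\label{tilt}
p_s(x)=p_y(x)\,e^{(s-y)x-\Lambda(s)+\Lambda(y)}.
\end{equation}
Put $y_0=Nt_0+\frac12$. Let $J=[y_0-cN,y_0+cN]$ with $c$ small, and let $J'$ be its middle half. Stirling's formula gives, on $J$ and for each $j\ge0$,
\begin{equation}\label{stirling}
\Lambda^{(j+1)}(y)=\frac{h^{(j)}(y/N)+O(1/N)}{N^j},\qquad\Big(\frac1V\Big)^{(j)}(y)=\frac{g^{(j)}(y/N)+O(1/N)}{N^{j-1}}.
\end{equation}
Set
\[
\eps=V(y_0)^{1/2}=\eps_0(1+O(1/N)),\qquad\alpha=(1/V)'(y_0)\asymp1,\qquad r_0=\frac1{\alpha\eps}.
\]
We replace the radial variable $x$ by $y$, where $x=\Lambda'(y)$, and define two charts near $u$:
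\[
\Theta_0=\varsigma\Big(\frac{\eps(y-y_0)}2+\frac{i\theta}\eps\Big),\qquad\Theta_1=\varsigma\big(r(y)e^{i\alpha\theta}-r_0\big),\quad r(y)^2=r_0^2+\frac{y-y_0}\alpha.
\]
They are the analogues of the cylindrical and conic equal-area map projections: each sends $dy\,d\theta/2$ to Lebesgue measure.

As functions of the variable $v$ of \eqref{scaling}, both charts are $v+O(\eps(1+|v|^2))$, with derivative $I+O(\eps(1+|v|))$. More precisely, expand $\log(1+\varsigma\eps_0v)$ and $\Lambda'(y)$ to second order, using $\Lambda'(y_0)=\log u^2+O(\eps^2)$ and $V'(y_0)=-\alpha\eps^4$. This gives
\begin{equation}\label{chart}
\Theta_0(v)=v+\varsigma\eps_0Q(v)+O(\eps+\eps^2|v|^3),\qquad Q(v)=g'(t_0)v_1^2-\tfrac12v^2.
\end{equation}

The charts correspond to the following approximations of $V$:
\[
\widetilde V_0=\eps^2,\qquad1/\widetilde V_1(y)=\eps^{-2}+\alpha(y-y_0)=\alpha^2r(y)^2.
\]
Let $q\ge2$ be any integer such that $g^{(j)}(t_0)=0$ for $2\le j<q$. With $\omega=(y-y_0)/N$, Taylor's formula and \eqref{stirling} give, on $J$,
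\begin{equation}\label{ratio}
\frac V{\widetilde V_0}=1+O(|\omega|),\qquad\frac V{\widetilde V_1}=1-\frac{g^{(q)}(t_0)}{q!\,g(t_0)}\,\omega^q+O(|\omega|^{q+1}+\eps^2).
\end{equation}

\subsection{Several lemmas}
Let $\psi_s(y)^2=V(y)p_s(\Lambda'(y))$ be the density of $y$ at level $s$, with $\psi_s\ge0$. The first lemma is an instance of the saddlepoint approximation of Daniels \cite{Dan}.

\begin{lem}\label{lem:saddle}
Uniformly for $y\in J$ and all $s>-\min a_k$,
\begin{equation}\label{saddle}
\psi_s(y)^2=\big(1+O(\eps^2)\big)\sqrt{\frac{V(y)}{2\pi}}\,e^{-I(s,y)},\qquad I(s,y)=\int_y^s(s-\sigma)V(\sigma)\,d\sigma.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tilt} it suffices to take $s=y$. Fourier inversion gives
\[
p_y(\Lambda'(y))=\frac1{2\pi}\int_\R e^{\Lambda(y+i\lambda)-\Lambda(y)-i\lambda\Lambda'(y)}d\lambda.
\]
Recall that $|\Gamma(b+i\lambda)/\Gamma(b)|^2=\prod_{n\ge0}(1+\lambda^2/(b+n)^2)^{-1}$. For a truncated factor, the quotient of the two products is at most the part $n<\lfloor L_k\rfloor$ of the first one. So the integrand has modulus at most $(1+c\lambda^2/N^2)^{-cN}$, and the range $|\lambda|>N^{3/5}$ is negligible. On the remaining range the integrand is
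\[
e^{-V(y)\lambda^2/2}\big(1-\tfrac i6\Lambda'''(y)\lambda^3+O(\lambda^4/N^3+\lambda^6/N^4)\big),
\]
and the cubic term integrates to zero.
\end{proof}

\begin{prop}\label{prop:chart}
In the bulk and at the edges, $H_{\D_R}(\Theta_0\xi_N,\G)\le C\eps R^2$. In the bulk,
\[
H_{\D_R}(\Theta_1\xi_N,\G_b)\le CR\big(\eps^2+(\eps R)^q\big).
\]
\end{prop}

\begin{proof}
We treat both charts $\Theta_i$ together, putting $q=1$ when $i=0$. The window lies in the box $B=\{y\in Y,\ |\theta|\le C\eps R\}$, where $Y=\{|y-y_0|\le CR/\eps\}$. By \eqref{saddle}, the levels $s\notin J'$ have total trace $O(e^{-cN})$ on $B$. We discard them, using Lemma \ref{lem:upper}(ii).

\textbf{Step 1:} replacing the radial functions. For real $s\in J'$ define a probability density $\tilde\psi_s^2$ of $y$ as follows. If $i=0$, it is Gaussian with mean $s$ and variance $\eps^{-2}$. If $i=1$, then $r(y)^2\sim\mathrm{Gamma}(r(s)^2+\frac12)$. In both cases \eqref{saddle} holds for $\tilde\psi_s$ with $\widetilde V_i$ in place of $V$; for $i=1$ this is Stirling's formula. Put
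\[
\sigma_s=\eps|s-y_0|,\qquad e_s=\eps^2+\eps^q(1+\sigma_s)^q,\qquad\chi_s=e^{-c(\sigma_s-CR)_+^2}.
\]
Comparing the two formulas by means of \eqref{ratio}, we get for $y\in J$
\[
\psi_s+\tilde\psi_s\le C\sqrt\eps\,e^{-c\eps^2(s-y)^2},\qquad|\psi_s-\tilde\psi_s|\le Ce_s\sqrt\eps\,e^{-c\eps^2(s-y)^2}.
\]
By Chernoff's inequality both densities have mass $O(e^{-cN})$ outside $J$. Thus $\|\psi_s-\tilde\psi_s\|\le Ce_s$.

Let $W_s$ be the rotation of the plane spanned by $\tilde\psi_s,\psi_s$ that takes $\tilde\psi_s$ to $\psi_s$, extended by the identity to $L^2(\R)$. The operator $W_s-1$ maps an orthonormal basis of that plane to $\psi_s-\tilde\psi_s$ and to a multiple of $\psi_s+\tilde\psi_s$ of the same length. Since $\|\psi_s+\tilde\psi_s\|\ge1$, we obtain $\|1_Y(W_s-1)\|_2^2\le Ce_s^2\chi_s$. Let $W$ act as $W_s$ on the Fourier mode $e^{is\theta}$ for $s\in J'\cap\mathbb Z$, and as the identity on all other modes. Then
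\[
\|1_B(W-1)\|_2^2\le C\eps R\sum_se_s^2\chi_s\le CR^2\big(\eps^2+(\eps R)^q\big)^2.
\]
By Lemma \ref{lem:upper}(iii), we may replace each $\psi_s$ by $\tilde\psi_s$ within the claimed error.

\textbf{Step 2:} replacing the sum by an integral. Let $F(s)$ be the rank-one operator on $L^2(B)$ with kernel $\phi_s\otimes\bar\phi_s$, where $\phi_s=(2\pi)^{-1/2}\tilde\psi_s(y)e^{i(s-y_0)\theta}$. The explicit densities satisfy $|\partial_s^j\tilde\psi_s|\le C_j\eps^{j+1/2}e^{-c\eps^2(s-y)^2}$. Hence
\[
\|F^{(j)}(s)\|_1\le C_j(\eps R)^{j+1}\chi_s.
\]
Apply the midpoint Euler--Maclaurin formula, in trace norm, to the sum of $F(s)$ over $s\in J'\cap\{1,\dots,N\}$. Since $\eps R\le CN^{-c_*}$, the remainder is $O(N^{-10})$ at a sufficiently high fixed order. The boundary terms at the ends of $J'$ are exponentially small. At an edge there is also the endpoint $y_0$. Its boundary terms involve only odd derivatives of $F$, so they are $O((\eps R)^2)$. By Lemma \ref{lem:upper}(ii), replacing the sum by $\int F(s)\,ds$ costs $O(N^{-5})$ in the bulk and $O(\eps R)$ at an edge.

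\textbf{Step 3:} identifying the integral. For $i=0$, substitute $\lambda=\varsigma\eps(s-y_0)$. Up to a phase and exponentially small tails, the integral becomes \eqref{landau}.

For $i=1$, use the variable $w=r_0+\Theta_1$, which is allowed because $\G_b$ is translation invariant. The orthonormal functions $w^ne^{-|w|^2/2}/\sqrt{\pi n!}$ span the range of $K_b$. In the variables $(y,\theta)$ they equal $\sqrt\alpha\,\phi_s$ up to a common phase, where $r(s)^2=n+\frac12$. Thus $K_b$ is, up to exponentially small tails, a Riemann sum of mesh $\alpha$ for $\int F(s)\,ds$. The argument of Step 2 applies to this sum as well.
\end{proof}

The next lemma prepares for Section \ref{sec:rigid}. In it, $v$ denotes the coordinate $\Theta_1$. Let $\mu_0,k_0$ be the intensity and normalized kernel of $\Theta_1\xi_N$, and let $\mu_e,k_e$ be those of $\G_e$. At an edge define the \emph{depth}
\[
d(v)=\varsigma\big(r_0-|r_0+\varsigma v|\big).
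\]
It is the signed distance to the circle $y=y_0$, positive on the side of the spectrum. In the bulk put $d=\infty$. Write $\eta=(\eps R)^q$.

\begin{lem}\label{lem:kernel}
The density of $\mu_0$ is bounded above on $\D_R$, and bounded below on $\D_R\cap\{d\ge0\}$. Fix $T$, and let $v,v'\in\D_R$ with $d(v)\ge0$ and $\Delta=v'-v$, $|\Delta|\le T$. Then
\begin{multline}\label{metric}
|k_0(v,v')|^2=\exp\big(-|\Delta|^2-\beta(\eps v_1)^q(\Delta_1^2-\Delta_2^2)\big)\\+O\big(\eps^2+\eta/R+\eta\eps R+e^{-cd(v)^2}\big),
\end{multline}
where the constant $\beta$ is nonzero if $g^{(q)}(t_0)\ne0$. At an edge, put $w=-d(v)$ and $w'=w+\Delta$. Then, uniformly, $|k_0(v,v')|^2=|k_e(w,w')|^2+o(1)$, and the density of $\mu_0$ at $v'$ is $K_e(w',w')+o(1)$.
\end{lem}

\begin{proof}
For a radial position $\bar y$ in the window put $\bar V=V(\bar y)$, $n_s=\sqrt{\bar V}(s-\bar y)$ and
\[
Z(\lambda)=\sqrt{\bar V/2\pi}\sum_{s=1}^Ne^{\lambda n_s-I(s,\bar y)}.
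\]
By \eqref{saddle}, the density of $\mu_0$ at $\bar y$ is $Z(0)(1+O(\eps^2))/\pi$. Given the two points, choose $\bar y$ with $\Lambda'(\bar y)=(x+x')/2$. Then \eqref{kernel} and \eqref{tilt} give exactly
\begin{equation}\label{Zratio}
|k_0|^2=\frac{|Z(i\lambda_2)|^2}{Z(\lambda_1)Z(-\lambda_1)},\qquad\lambda_1=\frac{x-x'}{2\sqrt{\bar V}},\quad\lambda_2=\frac{\theta-\theta'}{\sqrt{\bar V}}.
\end{equation}
For $s\in J$ we have $I\ge cn_s^2$ and $I=n_s^2/2+bn_s^3+O(\eps^2n_s^4)$, with $b=O(\eps)$ real. The other $s$ are negligible. So $Z$ is a Riemann sum of mesh $\sqrt{\bar V}\asymp\eps$.

Let $\bar d$ be the depth at $\bar y$. For bounded $\lambda$ we get, to leading order,
\[
Z(\lambda)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{2\bar d}e^{\varsigma\lambda n-n^2/2}dn+o(1).
\]
Also $\lambda_1+i\lambda_2=-\varsigma\Delta+o(1)$. Comparison with \eqref{landau} proves the statements about the density and about the edge.

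To the next order,
\[
Z(\lambda)=e^{\lambda^2/2}\big(1-b(\lambda^3+3\lambda)\big)+O(\eps^2+e^{-cd(v)^2}).
\]
The odd term cancels in \eqref{Zratio}. Hence $|k_0|^2=e^{-\lambda_1^2-\lambda_2^2}$, with an error of the same order. Now expand about $\hat y=(y+y')/2=\bar y+O(1)$, and write $r=r(y)$, $r'=r(y')$. Up to errors $O(\eps^2)$,
\begin{align*}
\lambda_1^2&=V(\hat y)(y-y')^2/4,&(r-r')^2&=\widetilde V_1(\hat y)(y-y')^2/4,\\
\lambda_2^2&=(\theta-\theta')^2/V(\hat y),&|\Delta|^2-(r-r')^2&=(\theta-\theta')^2/\widetilde V_1(\hat y).
\end{align*}
With $\varkappa=V(\hat y)/\widetilde V_1(\hat y)$, it follows that
\[
\lambda_1^2+\lambda_2^2=\varkappa(r-r')^2+\varkappa^{-1}\big(|\Delta|^2-(r-r')^2\big)+O(\eps^2).
\]
Finally, $(r-r')^2=\Delta_1^2+O(\eps R)$ and $(\hat y-y_0)/N=2\varsigma g(t_0)\eps v_1+O(\eps+\eps^2R^2)$. Substituting into \eqref{ratio} gives \eqref{metric}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
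By monotonicity we may assume $R\le N^{1/5}$. Put $\Xi(v)=v+\varsigma\eps_0Q(v)$ and $\kappa=\varsigma\eps_0R^3$.

\textbf{Step 1:} reduction and upper bound. By \eqref{chart}, on $\D_{4R}$ the map $\Theta_0\circ\Xi^{-1}$ is $\mathrm{id}+O(\eps+\eps^2R^3)$, with derivative $I+O(\eps R)$. Cut it off to the identity between radii $2R$ and $4R$, and apply Lemma \ref{lem:diffeo} and Proposition \ref{prop:chart}. We get
\begin{equation}\label{reduce}
H_N(R)=H_{\D_R}(\Psi^{-1}\G,\G)+O(\eps R^2)
\end{equation}
for any diffeomorphism $\Psi$ of $\C$ that agrees with $\Xi$ on $\D_R$. We take
\[
\Psi(v)=v+R^{-1}X_0(v/R),\qquad X_0\in C_c^\infty,\quad X_0=\kappa Q\ \text{on }\D_1.
\]
If $X_0$ is $\kappa Q$ times a fixed cutoff, Lemma \ref{lem:diffeo} gives $H_N(R)\le C\eps R^3$.

\textbf{Step 2:} lower bound. For real $f\in C_c^\infty(\D_1)$ consider the linear statistic of $f(v/R)$. Under both $\G$ and $\Psi^{-1}\G$ it is a linear statistic of $\G$, whose test function $\varphi$ is supported in $\D_{2R}$ and has Lipschitz constant $O(1/R)$. By \eqref{edgebound}, its variance is
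\[
\frac12\iint|\varphi(v)-\varphi(w)|^2|K(v,w)|^2\le C+CR\int_\R\frac{\min(1,(1+\lambda^2)/R^2)}{1+\lambda^2}d\lambda\le C.
\]
Let $\Omega=\C$ in the bulk and $\Omega=\{v_1<0\}$ at an edge. The intensity of $\G$ differs from $1_\Omega/\pi$ by an integrable function of $v_1$. So, by Taylor's formula, the mean under $\Psi^{-1}\G$ minus the mean under $\G$ is
\begin{equation}\label{shift}
-\frac\kappa\pi\int_\Omega\nabla f\cdot Q+O(\eps R^2+\eps^2R^4).
\end{equation}
We have $\dv Q=2(g'(t_0)-1)v_1$, and $\Re Q=v_2^2/2$ on the line $v_1=0$. Under the hypothesis of the theorem we can therefore fix $f$ for which the integral is nonzero. For $R\ge R_0$, Lemma \ref{lem:stat} shows that $H=H_{\D_R}(\Psi^{-1}\G,\G)$ satisfies $\widehat H\ge c\eps R^3$. With \eqref{reduce}, this proves the lower bound and the convergence to $1$.

\textbf{Step 3:} the profile. Let $u$ be in the bulk and $R=\gamma N^{1/6}$, so that $\kappa=\gamma^3/\sqrt{g(t_0)}$. The function $f_0=\kappa(g'(t_0)-1)v_1(1-|v|^2)$ vanishes on the unit circle, and $\dv(\kappa Q+\frac14\nabla f_0)=0$. Put
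\[
\sigma^2=\frac1{4\pi}\int_{\D_1}|\nabla f_0|^2=\frac{\kappa^2(g'(t_0)-1)^2}6.
\]
By \eqref{reduce}, we must show that $1-H^2\to e^{-\sigma^2/8}$.

For $f\in C_c^\infty(\D_1)$, Rider and Vir\'ag \cite{RV} proved that the centred linear statistic of $f(v/R)$ under $\G_b$ converges in law to a Gaussian of variance $\frac1{4\pi}\int|\nabla f|^2$. Passing to $\Psi^{-1}\G_b$ changes the test function by $O(R^{-2})$ on an area $O(R^2)$. The change in the statistic thus has variance $O(R^{-2})$, and by \eqref{shift} its mean tends to $\frac1{4\pi}\int\nabla f\cdot\nabla f_0$. The Hellinger distance is lower semicontinuous under weak convergence. Letting $f\to f_0$ in the Dirichlet norm gives $\limsup(1-H^2)\le e^{-\sigma^2/8}$.

For the reverse inequality, identify vectors with complex numbers. The divergence-free polynomial field $\kappa Q+\frac14\nabla f_0$ equals $i\bar\partial b_0$ for a real polynomial $b_0$. Extend $b_0$ and $f_0$ from $\D_1$ to real functions in $C_c^\infty(\C)$, and take $X_0=i\bar\partial b_0-\frac14\nabla f_0$. Since $f_0$ vanishes on the circle, its Dirichlet integral outside $\D_1$ can be made arbitrarily small.

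Let $X=\Psi-\mathrm{id}$, $b(v)=b_0(v/R)$ and $U'=e^{ib}U$, with $U$ as in Lemma \ref{lem:diffeo}. By \eqref{UK}, the kernel of $U'K_b$ is
\[
e^{ib(w)}K_b(v,w)\big[1+i\partial b(w)(v-w)+(i\bar\partial b-X)(w)(\bar v-\bar w)\big]+O\big(R^{-2}e^{-c|v-w|^2}\big).
\]
The error vanishes unless $v$ or $w$ lies in $\D_{CR}$, so its Hilbert--Schmidt norm is $O(1/R)$. As functions of $v$, the first two terms lie in the range of $K_b$. The function $(\bar v-\bar w)K_b(v,w)$ is orthogonal to that range and has squared norm $1/\pi$. Hence $B=(1-K_b)U'K_b$ satisfies
\[
\|B\|_{\mathrm{op}}=O(1/R),\qquad\|B\|_2^2\to\frac1{16\pi}\int_\C|\nabla f_0|^2.
\]
Take $P_n\uparrow K_b$ of finite rank. Since $(U'-1)K_b$ is Hilbert--Schmidt, $B_n=(1-P_n)U'P_n$ tends to $B$ in that norm. Lemma \ref{lem:upper}(i) gives $1-H(U'P_nU'^*,P_n)^2\ge\det(1-B_n^*B_n)^{1/2}$. Restricting to $\D_R$ and letting $n\to\infty$, we find
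\[
1-H^2\ge\det(1-B^*B)^{1/2}=\exp\big(-\tfrac12\|B\|_2^2+o(1)\big).
\]
The exponent can be made arbitrarily close to $-\sigma^2/8$, which proves \eqref{profile}. \qed

\section{Arbitrary changes of variables}\label{sec:rigid}

\subsection{Discretization and rigidity}
We use the following theorem \cite[Theorem 3.1]{FJM}. If $B\subset\R^2$ is a disc or a square and $F\in W^{1,2}(B,\R^2)$, then there is a rotation $O$ such that
\begin{equation}\label{FJM}
\|DF-O\|_{L^2(B)}\le C\|\dist(DF,\SO)\|_{L^2(B)},
\end{equation}
where $C$ is an absolute constant.

Since $\Phi$ is only measurable, we first sample it on a \emph{lattice}, by which we mean a set $b(a+\mathbb Z+e^{i\pi/3}\mathbb Z)$ with $a,b\in\C$ and $|b-1|<1/10$. A \emph{short pair} consists of two lattice points at distance $|b|$ or $\sqrt3|b|$.

\begin{lem}\label{lem:lattice}
There are absolute constants $C,c_0>0$ such that the following hold.
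\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Given nonnegative Borel functions $\mathfrak e(v)$ and $\mathfrak e(v,v')$, there is a lattice with
\[
\sum_{\mathrm{points}}\mathfrak e(v)+\sum_{\mathrm{short\ pairs}}\mathfrak e(v,v')\le C\int\mathfrak e(v)+C\iint_{|v-v'|\le2}\mathfrak e(v,v').
\]
\item Let $\Omega$ be open and connected. Suppose that
\[
\big|e^{-|\Phi v-\Phi v'|^2}-e^{-|v-v'|^2}\big|\le c_0
\]
for all short pairs of vertices of the lattice triangles meeting $\Omega$. After replacing $\Phi$ by $\bar\Phi$ if necessary, its piecewise affine interpolation $F$ is a local homeomorphism on $\Omega$, and $\dist(DF,\SO)\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), average over $a$ in a fundamental cell, and then over $b$. For (ii), the hypothesis says that $\Phi$ changes the length of each short pair by $O(c_0)$. Thus $DF$ is within $O(c_0)$ of an orthogonal matrix on each triangle. If two adjacent image triangles had opposite orientations, their far vertices would be at distance $O(c_0)$ instead of about $\sqrt3|b|$. So all orientations agree. At each vertex the six image angles are close to $\pi/3$, and therefore add up to $2\pi$.
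\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
The upper bounds follow from Proposition \ref{prop:chart}, with $\Phi=\Theta_1$ in the bulk and $\Phi=\Theta_0$ at an edge.

For the lower bounds we may shrink the window, and we may use $\Theta_1$ as the coordinate, since this changes radii by at most a factor of $2$. Fix $\kappa>0$ and suppose that $\Phi$ satisfies
\[
H:=H_{\D_R}(\Theta_1\xi_N,\Phi^{-1}\G)\le1-\kappa.
\]
Constants may now depend on $\kappa$. The process $\Phi^{-1}\G$ is determinantal, and its normalized kernel $k_1$ is that of $\G$ evaluated at $(\Phi v,\Phi v')$. Its intensity $\mu_1$ is finite, since otherwise it would almost surely have infinitely many points and $H$ would be $1$. So Lemma \ref{lem:pair} applies, with $\widehat H\le CH$.

\begin{proof}[The bulk]
Assume $R_0\le R\le N^{q/(2q+2)}\log N$, and put
\[
e(v)=\tfrac12\beta(\eps v_1)^q\operatorname{diag}(1,-1),\qquad E=H+\eps^2R+\eta+\eta\eps R^2.
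\]
Then $E\le2$ for large $N$. By Lemmas \ref{lem:pair} and \ref{lem:kernel}, the function
\[
\mathfrak e(v,v')=\big(e^{-|\Phi v-\Phi v'|^2}-e^{-\Delta^{\mathsf T}(I+2e(v))\Delta}\big)^2
\]
has integral at most $CE^2$ over the pairs in $\D_R$ at distance at most $2$. Choose a lattice by Lemma \ref{lem:lattice}(i). Only a bounded number of short pairs have $\mathfrak e>c_0^2/4$. By the pigeonhole principle there is a disc $B$ of radius $cR$ whose $5$-neighbourhood lies in $\D_R\cap\{v_1>R/2\}$ and avoids these pairs. Lemma \ref{lem:lattice}(ii) gives an interpolation $F$ on $B$.

A quadratic form is determined by its values on the three sides of a triangle, and $e$ varies by $O(\eta/R)$ on each triangle. Therefore
\[
DF^{\mathsf T}DF=I+2e+2e',\qquad\|e'\|_{L^2(B)}\le CE.
\]
By \eqref{FJM}, after rotating $F$ the matrix $G=DF-I$ satisfies $\|G\|_{L^2(B)}\le C(\eta R+E)$. Its symmetric part is
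\[
M=e+e'-\tfrac12G^{\mathsf T}G.
\]
Since $G$ is a gradient, integration by parts gives, for $\chi\in C_c^\infty(B)$,
\[
\int\big(M_{11}\partial_2^2\chi-2M_{12}\partial_1\partial_2\chi+M_{22}\partial_1^2\chi\big)=0.
\]
Take for $\chi$ a fixed nonnegative bump function rescaled to $B$. The contribution of $e$ is $-\frac12\beta q(q-1)\eps^q\int\chi\,v_1^{q-2}$, which has modulus at least $c\eta$. The second derivatives of $\chi$ are $O(R^{-2})$, and their $L^2$ norm is $O(R^{-1})$. It follows that
\[
\eta\le CE/R+C(\eta R+E)^2/R^2.
\]
Since $\eta\to0$ and $E\le2$, we obtain $\eta R\le CE$. For large $R_0$ and $N$, the last two terms of $E$ can be absorbed on the left. Thus
\[
\eps^qR^{q+1}\le C_\kappa(H+\eps^2R).
\]
Here $\eps^2R\to0$, and for $q=2$ this term can also be absorbed. Taking $\kappa=1/2$ gives the lower bounds in (1). Letting $\kappa$ be arbitrary gives the convergence to $1$.
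\end{proof}

\begin{proof}[The edges]
Suppose that $H\le1-\kappa$ along a sequence with $R/N^{1/4}\to\infty$. We may assume $\eps R^2\le\log N$. We show that $\Phi$ almost preserves the depth and is almost rigid in the interior. This is impossible, because one edge is curved and the other is straight.

\textbf{Step 1:} a quantity that detects the edge. For $0<\tau<1$ and $x\in\R$ put
\[
\mathcal M_\tau(x)=\int\min\big(|k_e(x,w)|^2,\tau\big)\,d\mu_e(w).
\]
We have $\int|k_e(x,\cdot)|^2d\mu_e=1$. By \eqref{edgebound}, the part of this integral with $|w-x|>T$ tends to $0$ as $T\to\infty$, uniformly in $x\le0$. Consequently
\begin{equation}\label{Mbulk}
\lim_{x\to-\infty}\mathcal M_\tau(x)=\frac1\pi\int\min(e^{-|w|^2},\tau)=\tau+\tau\log(1/\tau).
\end{equation}
On the other hand, let $x\ge-L$ and $X=1+|x|$. For $L\le w_1\le L+1$, \eqref{edgebound} gives $|k_e(x,w)|^2\ge c_LX/(X^2+w_2^2)$. Integrating over $|w_2|\ge\sqrt{X/\tau}$, we get
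\begin{equation}\label{Medge}
\inf_{x\ge-L}\mathcal M_\tau(x)\ge c_L\sqrt\tau.
\end{equation}

For $v\in\D_{R-T}$ with $d(v)\ge0$ put $\mathfrak e(v,v')=(|k_0(v,v')|^2-|k_1(v,v')|^2)^2$ and
\[
\mathfrak e(v)=\int_{|v'-v|\le T}\big[\mathfrak e(v,v')+\min(1,(\varrho(v')-1)^2)\big]d\mu_0(v').
\]
Let $\delta>0$, and let $\phi(a)$ be either $\min(a,\tau)$ or $(a-\tau)_+$. If $T$ is large, and then $\mathfrak e(v)$ is small and $N$ is large, Lemma \ref{lem:kernel} gives
\begin{align*}
\int\phi(|k_e(\Phi v,\cdot)|^2)\,d\mu_e&\ge\int_{|v'-v|\le T}\phi(|k_1(v,v')|^2)\varrho(v')\,d\mu_0(v')\\
&\ge\int\phi(|k_e(-d(v),\cdot)|^2)\,d\mu_e-\delta.
\end{align*}
For the two choices of $\phi$, the integrals against $\mu_e$ add up to $1$ on each side. Since $|k_e|$ and $\mu_e$ are invariant under vertical translations, we conclude that
\[
|\mathcal M_\tau(\Re\Phi v)-\mathcal M_\tau(-d(v))|\le\delta.
\]

For small $\tau$ the bound \eqref{Medge} exceeds the limit \eqref{Mbulk}. Use this first with $L=L_1$, and then with $L=L_2+5$. It shows that for every $L_1$ there are $L_2\ge L_1$, $L_3$, $T\ge2$ and $c_1>0$ such that, for large $N$ and whenever $\mathfrak e(v)\le c_1$,
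\begin{equation}\label{depths}
d(v)\ge L_2\ \Rightarrow\ \Re\Phi v\le-L_1,\qquad0\le d(v)\le L_2+5\ \Rightarrow\ \Re\Phi v\ge-L_3.
\end{equation}

\textbf{Step 2:} interpolation. For short pairs of nonnegative depth whose images lie in the left half-plane, \eqref{metric} with $q=2$ and \eqref{edgebound} give
\begin{equation}\label{twokernels}
\begin{split}
|k_0|^2&=e^{-|v-v'|^2}+O\big(\eps^2R^2+e^{-cd(v)^2}\big),\\
|k_1|^2&=e^{-|\Phi v-\Phi v'|^2}+O\big(e^{-(\Re\Phi v)^2}+e^{-(\Re\Phi v')^2}\big).
\end{split}
\end{equation}
Fix $L_1$ so large that, for large $N$, each error is below $c_0/4$ at depths beyond $L_1$. By Lemmas \ref{lem:pair} and \ref{lem:lattice}(i), there is a lattice on which the sums of $\mathfrak e(v)$ and $\mathfrak e(v,v')$ are bounded. So only a bounded number of points and short pairs have $\mathfrak e(v)>c_1$ or $\mathfrak e(v,v')>c_0^2/4$. Choose a disc $B\subset\D_{R/2}$ of radius $cR$, centred on the imaginary axis, whose $5$-neighbourhood avoids them.

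Let $\Omega=B\cap\{d>L_2+2\}$, and let $\Gamma$ be the part of its boundary where $d=L_2+2$. Lemma \ref{lem:lattice}(ii) gives a local homeomorphism $F$ on $\Omega$; conjugating $\Phi$ does not affect real parts. Put $d'=-\Re F$. By \eqref{depths}, $d'\ge L_1$ on $\Omega$ and $d'\le L_3$ on $\Gamma$. By \eqref{twokernels}, and because $\eps^2R^3\to0$,
\begin{equation}\label{distortion}
\dist(DF,\SO)\le C\big(e^{-cd^2}+e^{-cd'^2}\big)+\sigma,
\end{equation}
where $\sigma\ge0$ is constant on each triangle and the sum of $\sigma^2$ over the triangles is bounded.

\textbf{Step 3:} the depth is preserved. For $v\in\Omega$, lift the horizontal ray $F(v)+\lambda$, $\lambda\ge0$, through $F$, starting at $v$. The lift has speed at most $2$, so it continues until it reaches $\partial\Omega$. This happens before $\lambda=d'(v)$, because $d'>0$ on $\Omega$. Hence
\begin{equation}\label{lift}
d'(v)\ge\tfrac12\dist(v,\partial\Omega).
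\end{equation}
Put $\ell=(\log N)^2$, and write $\frac34B$ and $\frac12B$ for the concentric smaller discs. If $v\in\Omega\cap\frac34B$ and $d(v)\le20\ell$, then the shortest segment from $v$ to $\partial\Omega$ ends on $\Gamma$. Following this segment, and using \eqref{lift}, we get
\begin{equation}\label{comparable}
\tfrac12d(v)-C\le d'(v)\le2d(v)+C.
\end{equation}

Choose a square $B'\subset\frac12B$ of side length $c'R$ whose right side $\Sigma$ lies on the line $v_1=-\ell$. On $\Sigma$,
\begin{equation}\label{parabola}
d(v)=\ell-\frac{\varsigma v_2^2}{2r_0}+o(1)=(1+o(1))\ell.
\end{equation}
For $v\in\Sigma$, both the segment and the lifted ray stay within distance $10\ell$ of $v$ and end on $\Gamma$. Along the segment $d$ decreases at unit speed, and along the lift $d'$ does. By \eqref{comparable}, the Gaussian terms in \eqref{distortion} have bounded integrals along both paths. At most $C\ell^2$ triangles have $\sigma>1/\ell$. So $\sigma$ also has bounded integrals along both paths, unless $v$ lies in a subset of $\Sigma$ of length $O(\ell^3)$. Outside this subset, $F$ changes the length of each of the two paths by $O(1)$. The segment then gives $d'(v)\le d(v)+C$, and the lift gives $d(v)\le d'(v)+C$.

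\textbf{Step 4:} rigidity. On $B'$ both $d$ and $d'$ exceed $c\ell$, by \eqref{lift}. So the right side of \eqref{distortion} is bounded in $L^2(B')$. By \eqref{FJM} and the Poincar\'e and trace inequalities, there is a rigid motion $F_0$ with $\int_\Sigma|F-F_0|^2\le CR$. Combine this with Chebyshev's inequality and Step 3. On at least half of $\Sigma$, the depth $d$ is then within a constant of the affine function $-\Re F_0$.

By \eqref{parabola}, a quadratic polynomial in $v_2$ with leading coefficient $\pm1/(2r_0)$ is therefore bounded by a constant on a set of length $c'R/2$. This forces $R\le C\sqrt{r_0}\le CN^{1/4}$, a contradiction. As $\kappa$ was arbitrary, $\Hopt(R)\to1$.
\end{proof}

\end{document}
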